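\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thm2}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{eks}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A short proof of the real and self-dual Lin theorem]
{Lin's theorem for real and self-dual matrices --- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loring and S{\o}rensen proved that Lin's theorem on almost commuting
self-adjoint matrices remains true within the real matrices and within the
self-dual matrices. We give a short proof that uses only the polar
decomposition and the spectral theorem. It does not assume Lin's theorem, and
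proves it along the way.

We then show that the theorem implies its own sharp quantitative form: the
distance to a commuting pair of the same symmetry type is at most a universal
constant times the square root of the norm of the commutator.
\end{abstract}

\maketitle

\section{Introduction}

Must two self-adjoint matrices with a small commutator lie near two that
commute? The difficulty in this old question is to get an answer, in the
operator norm, that does not depend on the size of the matrices. It was
settled by Lin \cite{Lin}.

\begin{thm}[Lin] \label{Lin}
Given $\e>0$, there is a $\delta>0$, independent of $n$, with this property.
If $A$ and $B$ are self-adjoint contractions in $M_n(\C)$ and
$\|[A,B]\|<\delta$, then $M_n(\C)$ contains commuting self-adjoint matrices
$A'$ and $B'$ with $\|A-A'\|<\e$ and $\|B-B'\|<\e$.
\end{thm}

In a quantum system with time reversal symmetry the relevant matrices are real
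or self-dual \cite{Dyson}, and one wants $A'$ and $B'$ to be of the same kind.
See \cite{HastingsLoring} for the connection with localized Wannier functions.
Loring and S{\o}rensen \cite{LS} showed that this can be arranged. Our purpose
is to give a short proof of their theorem.

\begin{thm2}[Loring--S{\o}rensen] \label{mainThm}
Given $\e>0$, there is a $\delta>0$, independent of $n$, with this property.
If $A$ and $B$ are real (resp.\ self-dual) self-adjoint contractions in
$M_n(\C)$ and $\|[A,B]\|<\delta$, then $M_n(\C)$ contains commuting real
(resp.\ self-dual) self-adjoint matrices $A'$ and $B'$ with
\[
  \|A-A'\|<\e \quad\text{and}\quad \|B-B'\|<\e .
\]
\end{thm2}

The standard route to Lin's theorem is that of Friis and R{\o}rdam \cite{FR}.
A sequence of counterexamples gives a normal element $a+ib$ in a quotient
$C^*$-algebra. One makes many holes in its spectrum and retracts the spectrum
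onto a grid. It then remains either to break the grid into small pieces, or to
lift the element using the semiprojectivity of graphs. The proof in \cite{LS}
takes the second option, and for this it develops semiprojectivity and corona
techniques for real $C^*$-algebras. It is the only earlier proof of
Theorem~\ref{mainThm} that we know. Herrera \cite{HerreraBootstrap} derives
several other symmetric versions from Lin's theorem, but he points out that
his method does not reach this one, for which he relies on \cite{LS}.

We leave the spectrum of $a+ib$ alone. It suffices to find projections that
separate the part where $a>t$ from the part where $a<t$ and almost commute
with $b$. Take $t=0$. The polar decomposition lets us cut $b$ into thin
slices, none of which connects the positive part of $a$ to the negative part.
Compressing $a$ to these slices may move it a long way, but does not change
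its sign. So the positive spectral projection of the compression is the
projection we want.

Several ingredients are borrowed. The quotient algebra and the unitary polar
factor are used as in \cite{FR}. The language of reflections, and the
observation that the polar factor inherits the symmetry, come from \cite{LS}.
The reduction to finding almost reducing projections goes back to Davidson
\cite{Davidson} and is central in \cite{Hastings, HerreraBootstrap}. Related
approximate spectral projections appear in \cite{FS}. What we believe to be
new is the construction of these projections in Lemma~\ref{weakCut} and
Proposition~\ref{strongCut}. The proof of Theorem~\ref{mainThm} occupies
Sections~\ref{cutsSec} and~\ref{linSec}, and quotes nothing beyond the basic
theory of $C^*$-algebras.

Section~\ref{rootSec}, which is not needed for Theorem~\ref{mainThm}, deduces
from it a stronger statement.

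\begin{thm2} \label{rootThm}
There is a universal constant $K$ such that any two real (resp.\ self-dual)
self-adjoint matrices $A$ and $B$ admit commuting real (resp.\ self-dual)
self-adjoint matrices $A'$ and $B'$ with
\[
  \|A-A'\|,\ \|B-B'\| \le K\,\|[A,B]\|^{1/2}.
\]
\end{thm2}

For complex matrices this estimate is due to Kachkovskiy and Safarov
\cite{KS}. We know of no earlier rate in the real and self-dual cases; in the
recent paper \cite{HerreraApplications}, a consequence of
Theorem~\ref{mainThm} is still stated without one.

Loring and S{\o}rensen also extend Theorem~\ref{mainThm} to paths of matrices
and to algebras of TR rank one. We use spectral projections, which those
algebras may lack, and we do not reprove that extension.

\section{Reflections and cuts} \label{cutsSec}

\subsection{Reflections}

We write $M_n$ for $M_n(\C)$, and $\chi_I$ for the indicator function of a set
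$I\subseteq\R$. The positive and negative parts of a self-adjoint element $h$
are $h_+$ and $h_-$. They are the only positive elements with $h=h_+-h_-$ and
$h_+h_-=0$.

\begin{Def}
A \emph{reflection} on $M_n$ is a linear, $*$-preserving map
$X\mapsto X^\tau$ with $(XY)^\tau=Y^\tau X^\tau$ and $X^{\tau\tau}=X$. We call
$X$ \emph{$\tau$-Hermitian} if $X^*=X=X^\tau$.
\end{Def}

\begin{eks} \label{twoReflections}
For the transpose, the $\tau$-Hermitian matrices are the real self-adjoint
ones. For the dual operation
\[
  X^\sharp=JX^TJ^{-1}, \qquad
  J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},
\]
they are the self-dual self-adjoint ones.
\end{eks}

If $X$ and $Y$ are $\tau$-Hermitian, then so are $XYX$ and all real linear
combinations of $X$ and $Y$. So is $f(X)$ for any real function $f$,
continuous or not, because $f(X)$ is a real polynomial in $X$. We use these
facts without comment.

\subsection{Cuts}

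Fix a sequence of matrix algebras $M_{n_k}$, each with a reflection, and let
\[
  Q=\prod_k M_{n_k}\Big/\bigoplus_k M_{n_k}
\]
be the $C^*$-algebra of bounded sequences modulo those that tend to zero.

\begin{notation}
Until the end of Section~\ref{linSec}, a bounded sequence of matrices is
written with a capital letter, as in $X=(X_k)$, and its class in $Q$ with the
matching lowercase letter. Thus $\|x\|=\limsup_k\|X_k\|$. Operations on
sequences, and properties of them, are understood term by term. An element of
$Q$ is called $\tau$-Hermitian if it has a $\tau$-Hermitian representative.
\end{notation}

Represent $Q$ faithfully and unitally on a Hilbert space. A self-adjoint
$h\in Q$ then has spectral projections $\chi_I(h)$. These need not belong to
$Q$, so we use the following substitute.

\begin{Def}
A \emph{cut of $h$ at $t\in\R$} is a $\tau$-Hermitian projection $p\in Q$ with
\begin{equation} \label{sandwich}
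  \chi_{(t,\infty)}(h)\le p\le\chi_{[t,\infty)}(h).
\end{equation}
\end{Def}

Condition \eqref{sandwich} is equivalent to the two equations
\begin{equation} \label{cutEqs}
  (1-p)(h-t)_+=0, \qquad p\,(h-t)_-=0.
\end{equation}
They make $p(h-t)=(h-t)_+$ self-adjoint, so a cut of $h$ commutes with $h$.

\begin{eks} \label{basicCut}
If $H$ is a $\tau$-Hermitian sequence, the class of $\chi_{(0,\infty)}(H)$ is
a cut of $h$ at $0$, since \eqref{cutEqs} holds term by term.
\end{eks}

Cuts at different points are automatically nested, however they are chosen.

\begin{lemma} \label{slices}
Let $h\in Q$ be self-adjoint with spectrum in $(t_0,t_m)$, where
$t_0<t_1<\dots<t_m$ and $t_j-t_{j-1}\le\eta$. For each $j$ let $p_j$ be a cut
of $h$ at $t_j$, and put $e_j=p_{j-1}-p_j$ for $1\le j\le m$. Then
\[
  \Bigl\|h-\sum_j t_je_j\Bigr\|\le\eta,
\]
and the $e_j$ are represented by sequences $E_j$ of mutually orthogonal
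$\tau$-Hermitian projections with $\sum_jE_j=I$.
\end{lemma}

\begin{proof}
By \eqref{sandwich} we have $1=p_0\ge p_1\ge\dots\ge p_m=0$. So the $e_j$ are
orthogonal projections with sum $1$. They commute with $h$ and satisfy
$e_j\le\chi_{[t_{j-1},t_j]}(h)$, which gives the estimate.

Let $D$ be a $\tau$-Hermitian representative of $d=\sum_j je_j$. Divide $\R$
into disjoint intervals $I_1,\dots,I_m$ with $j$ interior to $I_j$, and put
$E_j=\chi_{I_j}(D)$. As $k\to\infty$ the spectrum of $D_k$ enters every
neighborhood of $\{1,\dots,m\}$. Near that set $\chi_{I_j}$ is continuous, so
$E_j$ represents $\chi_{I_j}(d)=e_j$.
\end{proof}

\section{Lin's theorem with a reflection} \label{linSec}

\subsection{Cutting commuting elements}

We first cut $b$ in a way that respects the sign of $a$. We then use many such
cuts to cut $a$ in a way that almost respects $b$.

\begin{lemma} \label{weakCut}
Let $a,b\in Q$ be commuting $\tau$-Hermitian elements and let $t\in\R$. There
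is a cut $q$ of $b$ at $t$ such that $a_+\,q\,a_-=0$.
\end{lemma}

\begin{proof}
Replacing $b$ by $b-t$, we assume $t=0$. Choose $\tau$-Hermitian
representatives $A$ and $B$, and let $X=A+iB$. A matrix has finitely many
eigenvalues, so after adding to $A$ real scalars that tend to zero we may
assume every $X_k$ is invertible. Write $X=UR$ with $R=(X^*X)^{1/2}$ and $U$
unitary. Since $X^\tau=X$, we have $(X^*X)^\tau=XX^*$, and so
\[
  U^\tau=(XX^*)^{-1/2}X=X(X^*X)^{-1/2}=U.
\]
Hence $U=C+iS$, where $C$ and $S$ are $\tau$-Hermitian and commute exactly.
Let $q$ be the class of $\chi_{(0,\infty)}(S)$. It is a cut of $s$ at $0$, and
it commutes with $c$.

The element $x=a+ib$ is normal, so $ur^2u^*=xx^*=x^*x=r^2$. Thus $u$ commutes
with $r$. It follows that $c$, $s$ and $r$ commute, with $a=cr$ and $b=sr$.
As $r\ge0$,
\[
  a_\pm=c_\pm r, \qquad b_\pm=s_\pm r.
\]
By the second formula and \eqref{cutEqs}, $q$ is also a cut of $b$ at $0$. By
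the first,
\[
  a_+\,q\,a_-=r\,c_+\,q\,c_-\,r=r\,q\,c_+c_-\,r=0. \qedhere
\]
\end{proof}

\begin{prop} \label{strongCut}
Let $a,b\in Q$ be commuting $\tau$-Hermitian elements, and let $t\in\R$ and
$\eta>0$. There is a cut $p$ of $a$ at $t$ such that $\|[p,b]\|\le2\eta$.
\end{prop}

\begin{proof}
Again we assume $t=0$. Apply Lemma~\ref{slices} to $b$, with spacing at most
$\eta$ and with cuts supplied by Lemma~\ref{weakCut}. Each $e_j$ is a
difference of two such cuts, so $a_+e_ja_-=0$. Let $A$ be a $\tau$-Hermitian
representative of $a$, and put
\[
  H=\sum_jE_jAE_j, \qquad P=\chi_{(0,\infty)}(H).
\]
Then $P$ commutes with every $E_j$, whence
$\|[p,b]\|\le2\|b-\sum_jt_je_j\|\le2\eta$.

By Example~\ref{basicCut}, $p$ is a cut of $h$ at $0$. We claim it is also a
cut of $a$ at $0$. The positive elements $\sum_je_ja_+e_j$ and
$\sum_je_ja_-e_j$ have difference $h$ and product
$\sum_je_j(a_+e_ja_-)e_j=0$, so they are $h_+$ and $h_-$. Therefore
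\[
  \sum_j p\,e_ja_-e_j\,p=p\,h_-\,p=0.
\]
Every term is positive, so $pe_ja_-^{1/2}=0$ for all $j$. Summing over $j$
gives $pa_-=0$. In the same way, $(1-p)h_+=0$ gives $(1-p)a_+=0$.
\end{proof}

\subsection{The proof of Theorem~\ref{mainThm}}

As in \cite{LS}, one $\delta$ serves for all reflections.

\begin{thm} \label{tauLin}
Given $\e>0$, there is a $\delta>0$ with this property. If $\tau$ is any
reflection on any $M_n$, and $A$ and $B$ are $\tau$-Hermitian contractions
with $\|[A,B]\|<\delta$, then there are commuting $\tau$-Hermitian matrices
$A'$ and $B'$ with $\|A-A'\|<\e$ and $\|B-B'\|<\e$.
\end{thm}

\begin{proof}
Suppose this fails for some $\e$, and take counterexamples $A_k,B_k$ with
$\|[A_k,B_k]\|\to0$. Their classes $a$ and $b$ in the corresponding algebra
$Q$ are commuting $\tau$-Hermitian contractions.

Choose $t_0<\dots<t_m$ with $t_0<-1$, $t_m>1$ and spacing at most $\e/2$. By
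Proposition~\ref{strongCut}, there are cuts $p_j$ of $a$ at $t_j$ with
$\|[p_j,b]\|\le\e/(4m)$. Let $E_1,\dots,E_m$ be the sequences of projections
that Lemma~\ref{slices} gives for these cuts, and put
\[
  A'=\sum_jt_jE_j, \qquad B'=\sum_jE_jBE_j.
\]
These are $\tau$-Hermitian and commute exactly. We have $\|a-a'\|\le\e/2$ and
\[
  \|b-b'\|=\Bigl\|\sum_je_j[e_j,b]\Bigr\|
  \le m\cdot\frac{2\e}{4m}=\frac{\e}{2}.
\]
So for large $k$ both $\|A_k-A_k'\|$ and $\|B_k-B_k'\|$ are less than $\e$, a
contradiction.
\end{proof}

The two reflections in Example~\ref{twoReflections} now give
Theorem~\ref{mainThm}.

\begin{rem} \label{complexCase}
Read ``self-adjoint'' for ``$\tau$-Hermitian'' throughout, and omit the check
that $U^\tau=U$. What remains is a proof of Theorem~\ref{Lin}.
\end{rem}

\section{The square root estimate} \label{rootSec}

By scaling, Theorem~\ref{rootThm} amounts to Theorem~\ref{tauLin} for a single
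$\e$, but with no bounds on $\|A\|$ and $\|B\|$. We remove the two bounds one
at a time.

The idea of using Lin's theorem as the input for a quantitative version is due
to Hastings \cite{Hastings}; see also \cite{HerreraHastings}. The two lemmas
below are variants of constructions in \cite{Davidson, Hastings,
HerreraBootstrap}. Our contribution is to apply them twice, with the roles of
the two matrices exchanged.

\subsection{Removing a norm bound}

Capital letters now denote single matrices. A \emph{pair} $(X,Y)$ consists of
two $\tau$-Hermitian matrices, for any reflection on any matrix algebra.

\begin{Def}
A pair $(X,Y)$ is \emph{$(\alpha,\beta)$-correctable} if there are commuting
$\tau$-Hermitian matrices $X'$ and $Y'$ with $\|X-X'\|\le\alpha$ and
$\|Y-Y'\|\le\beta$.
\end{Def}

For self-adjoint $X,X'$ and any $Z$, differentiating $e^{isX}Ze^{-isX'}$ shows
that $\|e^{isX}Z-Ze^{isX'}\|\le|s|\,\|XZ-ZX'\|$. By Fourier inversion, each
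$f\in C_c^\infty(\R)$ therefore has a constant $L_f$ with
\begin{equation} \label{lipschitz}
  \|f(X)-f(X')\|\le L_f\|X-X'\|, \qquad \|[f(X),Z]\|\le L_f\|[X,Z]\|.
\end{equation}

\begin{lemma} \label{exactCut}
There are universal constants $\alpha,L_0>0$ with this property. If $(X,Y)$ is
$(\alpha,\beta)$-correctable and $\|X\|\le1$, then there is a $\tau$-Hermitian
projection $P$ with
\[
  \chi_{[1/2,\infty)}(X)\le P\le\chi_{(-1/2,\infty)}(X),
  \qquad \|[P,Y]\|\le L_0\bigl(\beta+\|[X,Y]\|\bigr).
\]
\end{lemma}

\begin{proof}
Fix $f,g,\theta\in C_c^\infty(\R)$, with values in $[0,1]$, such that
\begin{itemize}
\item $g=1$ near $0$, and $g=0$ outside $(-1/2,1/2)$;
\item $f=0$ on $(-\infty,0]$, and $f=1-g^2$ on $[0,2]$;
\item $\theta=0$ on $[-1/4,1/4]$, and $\theta=1$ on $[3/4,5/4]$.
\end{itemize}
Choose $\alpha\in(0,1]$ with $(L_f+2L_g)\alpha\le1/4$. Let $X',Y'$ be as in
the definition, and let $P'=\chi_{(0,\infty)}(X')$. Then $P'$ commutes with
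$Y'$, and $P'=f(X')+g(X')P'g(X')$ because $\|X'\|\le2$. Put
\[
  G=f(X)+g(X)P'g(X).
\]
By \eqref{lipschitz},
\[
  \|G-P'\|\le1/4, \qquad \|[G,Y]\|\le(L_f+2L_g)\|[X,Y]\|+2\beta.
\]
So $P=\theta(G)$ is a $\tau$-Hermitian projection, and
$\|[P,Y]\|\le L_\theta\|[G,Y]\|$. Finally $G$, and hence $P$, fixes the
eigenvectors of $X$ with eigenvalue at least $1/2$, and annihilates those with
eigenvalue at most $-1/2$.
\end{proof}

We keep this $\alpha$ for the rest of the paper.

\begin{lemma} \label{dropBound}
There is a universal constant $L>0$ with this property. Let $\beta,\delta>0$
and $0<\rho\le\infty$, and consider all pairs $(X,Y)$ with $\|Y\|\le\rho$ and
$\|[X,Y]\|\le\delta$. If those with $\|X\|\le1$ are
$(\alpha,\beta)$-correctable, then all of them are
$(2,L(\beta+\delta))$-correctable.
\end{lemma}

\begin{proof}
Fix an even Schwartz function $\phi\ge0$ with integral $1$ such that
$\int\phi(s)e^{is\xi}\,ds=0$ for $|\xi|\ge1/2$. (Normalize the square of the
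Fourier transform of a narrow, even bump function.) Given one of our pairs,
let
\[
  \tilde Y=\int\phi(s)\,e^{isX}Ye^{-isX}\,ds.
\]
This is $\tau$-Hermitian because $\phi$ is even, and it satisfies
\[
  \|\tilde Y\|\le\rho, \qquad \|[X,\tilde Y]\|\le\delta, \qquad
  \|Y-\tilde Y\|\le\delta\int|s|\phi(s)\,ds.
\]
Moreover, $\chi_{\{\lambda\}}(X)\,\tilde Y\,\chi_{\{\mu\}}(X)=0$ whenever
$|\lambda-\mu|\ge1/2$.

For $j\in\Z$ put
\[
  W_j=\chi_{[2j-1,2j+1)}(X), \qquad X_j=(X-2j)W_j, \qquad
  Y_j=W_j\tilde YW_j,
\]
and discard the $j$ with $W_j=0$. The reflection restricts to the matrix
algebra $W_jM_nW_j$, and there $(X_j,Y_j)$ is one of our pairs, with
$\|X_j\|\le1$. So Lemma~\ref{exactCut} provides a projection $P_j\le W_j$ with
$\|[P_j,Y_j]\|\le L_0(\beta+\delta)$. Define the $\tau$-Hermitian matrices
\begin{align*}
  X'&=\sum_j\bigl((2j-1)W_j+2P_j\bigr),\\
  Y'&=\Bigl(\tilde Y-\sum_jY_j\Bigr)
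      +\sum_j\bigl(P_jY_jP_j+(W_j-P_j)Y_j(W_j-P_j)\bigr).
\end{align*}
Then $\|X-X'\|\le2$ and
$\|\tilde Y-Y'\|=\max_j\|[P_j,Y_j]\|\le L_0(\beta+\delta)$.

It remains to see that $X'$ commutes with $Y'$. It clearly commutes with the
last sum. The term $\tilde Y-\sum_jY_j$ is a sum of blocks
$\chi_{\{\lambda\}}(X)\,\tilde Y\,\chi_{\{\mu\}}(X)$ in which $\lambda$ and
$\mu$ both lie within $1/2$ of one odd integer. By the inequalities for the
$P_j$ in Lemma~\ref{exactCut}, $X'$ acts as that integer on both eigenspaces.
So $X'$ commutes with each such block.
\end{proof}

\subsection{The proof of Theorem~\ref{rootThm}}

\begin{proof}[Proof of Theorem~\ref{rootThm}]
Let $\beta=\alpha/(2L)$. By Theorem~\ref{tauLin}, there is a
$\delta\in(0,\beta]$ such that every pair of contractions with
$\|[X,Y]\|\le\delta$ is $(\alpha,\beta)$-correctable. From now on we consider
only pairs with $\|[X,Y]\|\le\delta$.

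By Lemma~\ref{dropBound} with $\rho=1$, every pair with $\|Y\|\le1$ is
$(2,\alpha)$-correctable. Exchanging the two matrices, every pair with
$\|X\|\le1$ is $(\alpha,2)$-correctable. By Lemma~\ref{dropBound} with
$\rho=\infty$, every pair is $(2,L(2+\delta))$-correctable.

Given $A$ and $B$ that do not commute, apply this to $(sA,sB)$ with
$s=(\delta/\|[A,B]\|)^{1/2}$, and divide the resulting matrices by $s$. The
theorem follows, with $K=\delta^{-1/2}\max\{2,L(2+\delta)\}$.
\end{proof}

\begin{rem}
The exponent $1/2$ cannot be increased, even for contractions: multiplying a
noncommuting pair by $s>0$ multiplies its distance to the commuting pairs by
$s$ and its commutator by $s^2$. We get no numerical value for $K$, since
$\delta$ comes from a proof by contradiction. With the changes in
Remark~\ref{complexCase}, the argument also reproves the estimate of \cite{KS}
for complex matrices.
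\end{rem}

\end{document}
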